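\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BS}{\mathbb S}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Fix}{\operatorname{Fix}}

\begin{document}
\title{Embeddable Cayley complexes and discrete group actions on books of 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a finitely generated group has a generalised Cayley complex embeddable in $\R^3$ if and only if it acts discretely on a simply connected space made of 3-manifolds glued along curves in their boundaries. In particular, the finite groups with this property are exactly the finite subgroups of $O(4)$. This removes both restrictions on the embedding from a theorem of Georgakopoulos and Kontogeorgiou. We also determine the groups obtained when only one of the restrictions is kept.
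\end{abstract}

\section{Introduction}

This paper characterises the groups that have a Cayley complex embeddable in $\R^3$, with nothing assumed about the embedding. They are the groups acting discretely on a simply connected \emph{book}, a space assembled from 3-manifolds by gluing along curves in their boundaries.

Following \cite{GK}, a \emph{generalised Cayley complex} of a group $\Gamma$ is a simply connected 2-complex with a $\Gamma$-action that is free and transitive on vertices. We call it \emph{ordinary} if the action is free on the whole complex, that is, if it is the universal cover of a presentation complex. An embedding in $\R^3$ orders the faces cyclically around each edge. These orders form a \emph{planar rotation system}, which groups the faces into \emph{pre-chambers}; see Section~\ref{prels}. An action on a manifold is \emph{discrete} if it is faithful, properly discontinuous and co-compact. Our starting point is the following result.

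\begin{theorem}[Georgakopoulos and Kontogeorgiou {\cite[Theorem 1.5]{GK}}]\label{old}
A finitely generated group $\Gamma$ acts discretely on a simply connected 3-manifold without boundary if and only if it has a generalised Cayley complex embedded in $\BS^3$ whose rotation system is $\Gamma$-invariant and has finite pre-chambers.
\end{theorem}

\subsection{Finite group actions on $\BS^3$}

By Maschke's theorem, the finite groups with a planar Cayley graph are the finite subgroups of $O(3)$. No symmetry of the drawing is required there, whereas Theorem~\ref{old} requires invariance even when $\Gamma$ is finite. We obtain the exact analogue of Maschke's theorem.

\begin{theorem}\label{finite}
Let $\Gamma$ be a finite group.
\begin{enumerate}[(a)]
\item $\Gamma$ has a generalised Cayley complex embeddable in $\BS^3$ if and only if it is isomorphic to a subgroup of $O(4)$.
\item $\Gamma$ has an ordinary Cayley complex embeddable in $\BS^3$ if and only if it is isomorphic to a subgroup of $O(4)$ containing no hyperplane reflection.
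\end{enumerate}
\end{theorem}

The two classes differ, since every copy of $\Z_2^4$ in $O(4)$ contains reflections. A statement like the forward direction of (a) was announced in \cite{GKim} as work in progress of Kontogeorgiou. The version that appeared in \cite{GK} assumes invariance, and we know of no earlier proof without it.

\subsection{Discrete actions on books}

For infinite groups, 3-manifolds do not suffice: it is observed in \cite[\S 6]{GK} that the Baumslag--Solitar group $BS(1,2)$ has an embeddable Cayley complex. The right spaces are the following, named after the books of $I$-bundles of \cite{CS}. A \emph{curve} is a circle or a properly embedded line.

\begin{definition}
Take a disjoint family of connected orientable 3-manifolds, possibly with boundary, called \emph{pages}, and of lines and circles, called \emph{bindings}. In the boundary of each page choose a locally finite family of disjoint curves. Identify each curve homeomorphically with a binding, using each binding a finite, positive number of times. A connected space obtained in this way is a \emph{book}. Its \emph{panels} are the connected surfaces into which the curves cut the boundaries of the pages.

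An action on a book, permuting the pages and the bindings, is \emph{discrete} if it is properly discontinuous and co-compact, and the stabiliser of each page and of each binding acts faithfully on it.
\end{definition}

Books and actions on them are piecewise linear (PL) throughout. Our main theorem is:

\begin{theorem}\label{main}
The following conditions on a finitely generated group $\Gamma$ are equivalent:
\begin{enumerate}[(i)]
\item $\Gamma$ acts discretely on a simply connected book;
\item $\Gamma$ has a generalised Cayley complex with a planar rotation system;
\item $\Gamma$ has a generalised Cayley complex embeddable in $\R^3$.
\end{enumerate}
They remain equivalent under each of the following restrictions:
\begin{enumerate}[(A)]
\item the action in (i) is free, and the complexes in (ii), (iii) are ordinary;
\item the panels in (i) are compact, and the rotation systems in (ii), (iii) have finite pre-chambers;
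\item the book in (i) is a 3-manifold, possibly with boundary, and the rotation systems in (ii), (iii) are $\Gamma$-invariant.
\end{enumerate}
\end{theorem}

The unrestricted statement describes the class asked about at the end of \cite[\S 6]{GK}. Part (C), which is the easiest, answers \cite[Question 6.1]{GK}.

\begin{corollary}\label{cor}
Let $\Gamma$ have a generalised Cayley complex $X$ embedded in $\R^3$.
\begin{enumerate}[(a)]
\item $\Gamma$ is the fundamental group of a finite graph of groups whose edge groups are cyclic or dihedral (finite or infinite), and whose vertex groups act discretely on simply connected 3-manifolds, possibly with boundary.
\item Suppose that $X$ has finite pre-chambers, and that $\Gamma$ has at most one end or is torsion-free. Then $\Gamma$ acts discretely on a simply connected 3-manifold without boundary.
\end{enumerate}
\end{corollary}

So invariance can be deleted from Theorem~\ref{old} for the groups in (b). The bound on the number of ends is best possible, by the next result. Examples of this kind were expected in \cite[\S 1.2]{GK}.

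\begin{theorem}\label{example}
The two-ended group
\[\Gamma_0=\langle s,y,u\mid s^4,\ y^2,\ u^2,\ [s,y],\ us^2u=y\rangle\]
has a generalised Cayley complex embedded in $\R^3$ with finite pre-chambers, but has none with an invariant planar rotation system. The same holds for $\Gamma_0*\Gamma_0$, which has infinitely many ends.
\end{theorem}

Finally, Carmesin \cite{CarII} proved that planar rotation systems of finite simply connected complexes come from embeddings in $\BS^3$. This fails for infinite complexes, but holds for Cayley complexes under the two restrictions of Theorem~\ref{old} \cite[Theorems 3.2 and 3.3]{GK}. We show that neither is needed.

\begin{theorem}\label{realise}
Every planar rotation system of a generalised Cayley complex is induced by an embedding in $\BS^3$.
\end{theorem}

The main work is the implication (ii) $\to$ (i), proved in Section~\ref{forward}. We simplify the complex by local moves chosen without reference to the rotation system, so that they can be made equivariantly even though the rotation system is not invariant. The moves adapt operations of Carmesin \cite{CarV}, Fulek and T\'oth \cite{FT}, and Bl\"asius, Fink and Rutter \cite{BFR}, devised for deciding embeddability of finite complexes. The outcome resembles Cashen's description of virtually geometric words in free groups by their JSJ pieces \cite{Cashen}. Section~\ref{backward} proves (i) $\to$ (iii). Section~\ref{appl} deduces Theorem~\ref{finite}, Corollary~\ref{cor} and Theorem~\ref{example}, and Section~\ref{conc} contains the proof of Theorem~\ref{realise}.

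\section{Definitions and preliminary results}\label{prels}

\subsection{2-complexes and rotation systems}

Our 2-complexes are locally finite, which is automatic for those embeddable in $\R^3$. Loops and parallel edges are allowed, faces are attached along non-empty closed walks, and actions are combinatorial. A \emph{side} along an edge $e$ is an occurrence of $e$ in the boundary walk of a face, and $\deg e$ is the number of sides along $e$. The \emph{link} $L(v)$ is the multigraph whose vertices are the ends of edges at $v$ and whose edges are the corners of faces at $v$. Thus the edges of $L(v)$ at an end of $e$ correspond to the sides along $e$.

Let $X^\circ$ be obtained from $X$ by splitting each vertex into one vertex for each component of its link. If $X$ is simply connected, then by van Kampen's theorem the components of $X^\circ$ are simply connected, and are glued together in the pattern of a tree.

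A \emph{rotation system} $\sigma$ assigns to each directed edge a cyclic order of its sides, opposite directions receiving opposite orders. It is \emph{planar} if each component of each link can be drawn in the oriented sphere with the induced cyclic orders at its vertices. It is \emph{$\Gamma$-invariant} if there is a homomorphism $\eta:\Gamma\to\Z_2$ such that $g$ maps $\sigma$ to itself when $\eta(g)=0$, and to its reverse when $\eta(g)=1$.

Each face can be directed in two ways. Suppose that the side $a'$ follows $a$ around a directed edge $e$. Then the face of $a$, directed along $e$ at $a$, is \emph{related} to the face of $a'$, directed against $e$ at $a'$. In an embedding, these two directed faces look into the same wedge at $e$. The \emph{pre-chambers} are the classes of the equivalence relation so generated. In particular,
\begin{equation}\label{region}
\begin{minipage}{0.85\textwidth}
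the directed faces whose corners run around one region of a link component all lie in one pre-chamber.
\end{minipage}
\end{equation}

If $X$ embeds in $\R^3$, then each finite subcomplex has a PL embedding \cite[Appendix C]{MTW}, and hence a planar rotation system. Planarity passes to subcomplexes, so by compactness $X$ has a planar rotation system. This proves (iii) $\to$ (ii) of Theorem~\ref{main}.

The next lemma is Babai's contraction argument \cite{Babai}, used in the same way in \cite[\S 5]{GK}.

\begin{lemma}\label{babai}
Let $\Gamma$ act co-compactly, and freely on vertices, on a simply connected 2-complex $X$ whose faces are bounded by cycles. Suppose that $X$ is a closed subpolyhedron of an open set $U\subseteq\BS^3$. Then $\Gamma$ has a generalised Cayley complex embedded in $\R^3$. Freeness of the action, invariance of the rotation system and finiteness of pre-chambers are each inherited from $X$.
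\end{lemma}
\begin{proof}
Let $T$ be a maximal subtree of the 1-skeleton whose vertices lie in distinct orbits. Since $X$ is connected, $T$ meets every orbit of vertices, and its translates are disjoint. Contracting each translate gives a generalised Cayley complex. To embed it, choose disjoint regular neighbourhoods of the translates in $U$. These are balls; inside each, replace $X$ by the cone over its intersection with the boundary sphere. The cyclic orders at the surviving edges are unchanged, so no new directed faces become related. The image misses a point of $\BS^3$, and so lies in $\R^3$.
\end{proof}

\subsection{Books}

Suppose that a space is obtained, like a book, by gluing connected polyhedra, called \emph{pieces}, to bindings along disjoint curves. Its \emph{incidence graph} has a node for each piece and each binding, and an edge for each identification.

\begin{lemma}\label{tree}
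If such a space $Z$ is simply connected, then its incidence graph is a tree, and each piece $P$ becomes simply connected when discs are attached along those of its curves that are circles.
\end{lemma}
\begin{proof}
The group $\pi_1(Z)$ surjects onto the fundamental group of the incidence graph, which is therefore a tree. So the rest of $Z$ falls into branches, each meeting $P$ in one curve. By Tietze's theorem, the identity of that curve extends to a map from the branch to the attached disc, or to the curve itself if it is a line. Hence the inclusion of $P$ into its union with the discs factors through $Z$. This inclusion is surjective on $\pi_1$.
\end{proof}

For a page $P$, let $\widehat P$ be obtained by attaching a 2-handle along each of its curves that is a circle. We do this equivariantly: choose an invariant family of disjoint annuli around the circles, cone off both boundary circles of each annulus to get a sphere, and attach the cone over that sphere. If $\Gamma$ acts discretely on a simply connected book, then $\Stab(P)$ acts discretely on $\widehat P$, which is simply connected by Lemma~\ref{tree}.

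To \emph{thicken} a book $Z$, orient its pages and choose a cyclic order of the curves glued to each binding $C$. Replace $C$ by $C\times D^2$. Glue band neighbourhoods of these curves to bands $C\times J$, for disjoint arcs $J\subset\partial D^2$ arranged in the chosen order, compatibly with the orientations. The result is an oriented 3-manifold. It contains a copy of $Z$, obtained by extending each page over the wedges between $C\times J$ and $C\times\{0\}$. The choices need not be invariant under any action.

\subsection{Results on 3-manifolds}

Besides the Poincar\'e conjecture, the prime decomposition and the uniqueness of PL structures in dimension 3, we use the following.
\begin{enumerate}[(F1)]
\item A simply connected 3-manifold without boundary that admits a discrete action is $\BS^3$ with zero, one or two points, or a tame Cantor set, removed \cite[Theorem 1.1]{GK}.
\item Every PL action of a finite group on $\BS^3$ is conjugate to an orthogonal action \cite{Lange,DL}.
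\item A compact connected orientable 3-orbifold without bad 2-suborbifolds is finitely covered by a manifold \cite[Corollary 1.3]{BLP}.
\item The universal cover of a compact orientable irreducible 3-manifold with non-empty boundary is a closed ball minus a closed subset of its boundary sphere \cite[Theorem 8.1]{Wald}.
\end{enumerate}

\section{From Planar Rotation Systems to Actions on Books}\label{forward}

Let $X_0$ be a generalised Cayley complex of $\Gamma$ with a planar rotation system $\sigma_0$. We may assume that $X_0$ has an edge. We first simplify its links, and then read off the book.

\subsection{Three moves}

Let $X$ be a complex whose links have no loops, with a planar rotation system $\sigma$. For a vertex set $S$ of a graph $K$, let $\delta(S)$ be the set of edges with exactly one end in $S$. Let $K/S$ be obtained by identifying $S$ to one vertex and deleting the edges inside $S$.

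\emph{Contraction.} Contract an edge $e$ with distinct end-vertices. The new link is drawn on the connected sum of the two old spheres, formed along small discs around the ends of $e$. So $\sigma$ restricts to a planar rotation system.

\emph{Expansion along $S$.} Let $K$ be a component of $L(v)$, and suppose that $S$ and $S^c=V(K)\setminus S$ both induce non-empty connected subgraphs. Move the ends in $S$ to a new vertex $v'$, add an edge $vv'$, and let each corner in $\delta(S)$ run along this edge. The new edge has degree $|\delta(S)|$. The link of $v'$ is $K/S^c$, and $K$ is replaced by $K/S$ in $L(v)$. Since $\delta(S)$ is a minimal cut, in \emph{every} plane drawing of $K$ some simple closed curve crosses each edge of $\delta(S)$ once and avoids the rest of $K$. This curve orders the sides along the new edge, and shrinking either of its complementary discs draws the two new graphs. So $\sigma$ extends to a planar rotation system.

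\emph{Unzipping along $I$.} Let $I$ be a non-empty proper interval in the cyclic order of the sides along $e$. Replace $e$ by two parallel edges, one carrying $I$ and one carrying the other sides, and attach a bigon between them. The new edges have degrees $|I|+1$ and $\deg e-|I|+1$. Each end of $e$ splits into two adjacent link vertices along an interval, so planarity is preserved.

We apply each move simultaneously to a whole $\Gamma$-orbit. We expand only along sets $S$ whose translates are pairwise equal or disjoint. Expanding along one of these leaves the hypothesis valid for the others, because contracting a connected set preserves connectedness.

\begin{lemma}\label{moves}
These moves preserve the homotopy type, the absence of loops in links, and the finiteness of pre-chambers.
\end{lemma}
\begin{proof}
Each move collapses, or creates, edges or bigons without changing the homotopy type. Every new corner joins two distinct ends. In particular no boundary walk backtracks, so no face is lost by contracting a forest.

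Contraction relates no new directed faces. After an expansion, two directed faces related at the new edge run along a common region of $K$, so they were in one pre-chamber by \eqref{region}. After unzipping, each direction of the bigon is related to just two old directed faces, which were related before. So each new pre-chamber consists of part of an old one, together with bigons related to its members. It is finite if the old one is.
\end{proof}

\subsection{Step 1: Simplifying the links}

A \emph{$d$-melon} is a graph consisting of two vertices, its \emph{poles}, joined by $d$ internally disjoint paths. A \emph{branch vertex} of a graph is a vertex of degree at least 3.

\begin{proposition}\label{normal}
Subdivisions and finitely many equivariant moves turn $(X_0,\sigma_0)$ into a simply connected complex $X$ with a planar rotation system $\sigma$ and a co-compact $\Gamma$-action, such that:
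\begin{enumerate}[(a)]
\item vertex stabilisers have order at most 2, edges of degree other than 2 have trivial stabilisers, and only the identity fixes a face pointwise;
\item each link component is a single vertex, a cycle, a $d$-melon with $d=1$ or $d\ge4$, or a subdivision of a 3-edge-connected cubic multigraph.
\end{enumerate}
If the action on $X_0$ is free, so is the action on $X$. If $\sigma_0$ has finite pre-chambers, so does $\sigma$.
\end{proposition}

Call a $\Gamma$-complex \emph{admissible} if its links have no loops, its vertex stabilisers have order at most 2, and its edge stabilisers are trivial (so no edge is inverted). To make $X_0$ admissible, draw a circle inside each face and join it by a spoke to each corner. The links now have no loops, and $\Gamma$ still acts freely on vertices. Then bisect every edge.

Define the \emph{weight} of an admissible complex as $\sum 3^{\deg e}$, summed over representatives of the orbits of edges. A \emph{cut vertex} of a connected graph is a vertex whose removal disconnects it.

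\begin{lemma}\label{cut}
If a link component of an admissible complex has a cut vertex, then equivariant moves produce an admissible complex of smaller weight.
\end{lemma}
\begin{proof}
Let $x$, an end of the edge $e$, be a cut vertex of a component $K$ of $L(v)$. Let $K_1,\dots,K_r$ be the components of $K-x$, and let $d_i\ge1$ be the number of edges between $x$ and $K_i$. Then $r\ge2$ and $\sum d_i=\deg e$. If some $t\ne1$ preserves $K$, then $t^2=1$ and $tx\ne x$; number the components so that $tx\in K_1$.

Put $S=V(K)\setminus V(K_1)$. If $t$ exists, then $S$ is connected and avoids $tx$, so it lies in the component of $K-tx$ containing $x$. That component is $tK_1$, which is disjoint from $tS$. So in all cases the sets $gS$, $g\in\Gamma$, are pairwise disjoint. Expand along them. Now $x$ lies at a vertex $v'$ with trivial stabiliser. At $v'$, expand along $V(K_2),\dots,V(K_r)$, and do the same at its translates.

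The vertices of $L(v')$ are now $x$ and the ends of $r$ new edges, of degrees $d_1,\dots,d_r$. As $e$ is not inverted, its other end is not at a translate of $v'$. Hence the translates of $e$ form disjoint finite stars whose leaves are the translates of $v'$. Contract these stars. Each resulting vertex has the same stabiliser as the centre of its star, so the complex is admissible. The weight has changed by $\sum 3^{d_i}-3^{\deg e}<0$.
\end{proof}

For a vertex $x$ of a link component $K$, let $K^x$ be obtained by replacing $x$ with $\deg x$ leaves, one for each edge at $x$. A set $I$ of edges at $x$ is \emph{detachable} if $2\le|I|\le\deg x-2$, and $K^x$ has two disjoint connected subgraphs, one containing the leaves from $I$ and the other containing the remaining leaves.

\begin{lemma}\label{unzip}
If an admissible complex has a detachable set, then unzipping produces an admissible complex of smaller weight.
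\end{lemma}
\begin{proof}
A detachable set $I$ at $x$ is an interval in every plane drawing of $K$. Otherwise there are edges $a,b,a',b'$ in this cyclic order at $x$, with $a,a'\in I$ and $b,b'\notin I$. The two subgraphs then give two cycles that meet only at $x$ and cross there, which is impossible on the sphere.

All translates of $I$ are detachable, and so all are intervals of $\sigma$. Since edge stabilisers are trivial, we can unzip along them equivariantly. An orbit of edges of degree $d$ is replaced by two orbits of degree at most $d-1$.
\end{proof}

Call a connected loopless graph \emph{reduced} if it has no cut vertex and no detachable set.

\begin{lemma}\label{poles}
Let $x$ be a vertex of degree $d\ge4$ in a reduced graph $K$. Then there is a vertex $y$ such that $K$ is the union of $d$ connected subgraphs which meet only in $x$ and $y$, each with exactly one edge at $x$ and exactly one edge at $y$.
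\end{lemma}
\begin{proof}
The graph $K^x$ is connected. Let $\tau$ be a minimal subtree containing its $d$ new leaves. If $\tau$ had two branch vertices, deleting an edge between them would exhibit a detachable set. So $\tau$ consists of $d$ legs issuing from one vertex $y$.

Suppose that two legs are joined by a path in $K^x-y$, and choose a shortest such path over all pairs of legs. This path and the two legs it joins, with $y$ deleted, form a connected subgraph disjoint from the union of the other $d-2\ge2$ legs. This again gives a detachable set. So the $d$ leaves lie in distinct components of $K^x-y$. There are no further components, since $y$ is not a cut vertex of $K$.

These components give the $d$ subgraphs. If one of them had two or more edges at $y$, those edges would form a detachable set at $y$, because the other subgraphs are connected to each other through $x$.
\end{proof}

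\begin{proof}[Proof of Proposition~\ref{normal}]
Apply Lemmas \ref{cut} and \ref{unzip} for as long as possible. We reach an admissible complex all of whose link components are reduced. Each of them is a single vertex, a single edge, or 2-edge-connected.

We next eliminate 2-edge-cuts between branch vertices. Suppose that a link component $K$ has a vertex set $S$ with $|\delta(S)|=2$, such that both $S$ and $S^c$ contain branch vertices. Choose $S$ minimal under inclusion. Every non-empty proper vertex set $A$ of $K$ has $|\delta(A)|\ge2$, so $S$ and $S^c$ are connected.

We claim that any translate $S'\neq S$ of $S$ is disjoint from $S$. If not, it lies in $K$, and the sets $S\cap S'$, $S\setminus S'$ and $S'\setminus S$ are non-empty. From
\[|\delta(S\setminus S')|+|\delta(S'\setminus S)|\le|\delta(S)|+|\delta(S')|=4\]
and the minimality of $S$ and $S'$, neither $S\setminus S'$ nor $S'\setminus S$ contains a branch vertex. Hence $S\cap S'$ contains a branch vertex, and $S\cup S'$ misses one. Now $|\delta(S\cap S')|+|\delta(S\cup S')|\le4$ gives $|\delta(S\cap S')|=2$, contradicting minimality. This proves the claim.

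Expand along the translates of $S$. The new edges have degree 2, and each new vertex stabiliser is contained in an old one. Every face keeps a side on an edge with trivial stabiliser. So (a) holds, although the new edges may have non-trivial stabilisers.

The new link components are still reduced. Indeed, each arises by contracting connected sets with connected complements to vertices of degree 2. Such a vertex is not a cut vertex and has no detachable set, and a cut vertex or detachable set elsewhere would lift to $K$. The number of orbits of pairs of branch vertices lying in a common link component has dropped. So after finitely many repetitions no such $S$ remains.

Let $K$ be a 2-edge-connected link component of the final complex. If $K$ has no branch vertex, it is a cycle. If it has a vertex of degree $d\ge4$, apply Lemma~\ref{poles}. The inner vertices of each of the $d$ subgraphs, if there are any, form a set $S$ with $|\delta(S)|=2$. They therefore include no branch vertex, and $K$ is a $d$-melon. In the remaining case, suppressing the vertices of degree 2 gives a 3-edge-connected cubic multigraph. This proves (b).

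If the action on $X_0$ is free, then no step creates a cell with non-trivial stabiliser. The statement on pre-chambers follows from Lemma~\ref{moves}.
\end{proof}

\subsection{Step 2: Building the book}\label{build}

Let $X$ be as in Proposition~\ref{normal}. We construct a simply connected book $Z_Y\supseteq Y$ for each component $Y$ of $X^\circ$, and then join these books together. All choices are made for orbit representatives and transported by $\Gamma$.

If $Y$ is a single edge of degree 0, let $Z_Y$ be a ball containing it in its interior. Otherwise, by (b), the edges of $Y$ of degree 1 or at least 4 form disjoint curves, which we call \emph{seams}. The edges of degree 3 form a subgraph disjoint from the seams, whose components we call \emph{cores}. Away from the seams and cores, $Y$ is a surface.

\medskip\noindent\emph{Seams.} A regular neighbourhood of a seam $C$ of degree $d$ is a bundle over $C$ whose fibre is a star with $d$ legs. We claim that this bundle is trivial. Only the case of a circle needs proof. In a plane drawing of a melon the two poles have opposite cyclic orders, so the monodromy preserves the cyclic order that $\sigma$ puts on the legs. All its orbits therefore have the same length $p$. Attaching discs to the frontier circles of the neighbourhood gives a space with fundamental group $\Z/p\Z$. By Lemma~\ref{tree}, $p=1$.

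\medskip\noindent\emph{Cores.} Choose an invariant family of small disjoint regular neighbourhoods $U_B$ of the cores $B$. The frontier of $U_B$ is a union of disjoint curves that avoid the vertices of $Y$.

Let $v$ be a vertex of $B$. A 3-edge-connected cubic multigraph is either the theta graph or a simple 3-connected graph. By Whitney's theorem \cite{Whitney}, the cycles bounding the regions of a plane drawing of $L(v)$ depend only on $L(v)$. Attaching discs to these cycles gives a canonical sphere $S_v\supset L(v)$.

Take the cones over the spheres $S_v$. For each edge $e$ of $B$, glue together the stars of its two ends in the second barycentric subdivisions of their spheres. Use the simplicial isomorphism that matches the three sides along $e$. It exists and is unique, because every permutation of three points on a circle is dihedral. We obtain a 3-manifold $P_B$.

The construction of $P_B$ does not refer to $\sigma$, so $\Stab(B)$ acts on $P_B$. On the other hand, $\sigma$ orients each $S_v$ so that all the gluing maps reverse orientation, so $P_B$ is orientable. The cones over the links $L(v)$ form a copy of $U_B$ in $P_B$, with its frontier curves in $\partial P_B$. Both $U_B$ and $P_B$ deformation retract to $B$.

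\medskip\noindent\emph{The book $Z_Y$.} Cut $Y$ along the seams and the frontiers of the $U_B$. The resulting pieces are the $U_B$ and some surfaces $F$. Each $F$ is orientable by Lemma~\ref{tree}. Replace $U_B$ by $P_B$, and $F$ by $F\times[-1,1]$ with $\Gamma$ acting on the first factor only. Then reglue along the same curves. This gives a book $Z_Y$ homotopy equivalent to $Y$, whose bindings are the seams and the frontier curves.

By (a), the stabiliser of each page and of each seam acts faithfully on it. An element fixing a frontier curve of $U_B$ pointwise preserves $U_B$. It thus preserves both sides of the curve, so it fixes a face pointwise and is trivial. Hence $\Stab(Y)$ acts discretely on $Z_Y$.

\medskip\noindent\emph{Joining the books.} To each seam $C$ glue an extra page $C\times[0,2]\times[-1,1]$ along $C\times\{(0,0)\}$, with $\Gamma$ acting on the first factor. Let $v$ be a vertex of $X$ that splits into $k\ge2$ vertices $v_1,\dots,v_k$ of $X^\circ$. If $v_i$ lies on a seam, replace it by the point $(v_i,1,0)$ of the extra page. Now each $v_i$ is an interior point of a page. Remove an invariant family of small disjoint open balls around all these points.

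The group $H_i=\Stab(v_i)$ has order at most 2 and acts faithfully on the new boundary sphere. An involution of $\BS^2$ is conjugate to an orthogonal one, so $H_i$ acts faithfully on some invariant circle $C_i$ in this sphere. If $H_i\ne1$, it acts on $C_i$ by a half-turn or a reflection.

Let $\Stab(v)$, also of order at most 2, act faithfully on $\BS^3$ by rotations about a great circle. Remove $k$ disjoint balls permuted in the same way as the $v_i$, and call the result $P_v$. If $H_i\ne1$, then it acts on the $i$th boundary sphere of $P_v$ by a half-turn. Thus it rotates the equator and reflects a great circle through the poles. So in every case this sphere contains a circle that is $H_i$-equivariantly homeomorphic to $C_i$. Add $P_v$ as a page, gluing these circles to the $C_i$.

Let $Z$ be the resulting book. It consists of simply connected spaces glued along circles in the pattern of a tree, so it is simply connected. The action of $\Gamma$ on $Z$ is discrete. This proves (ii) $\to$ (i).

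\medskip\noindent\emph{Restriction (A).} If $\Gamma$ acts freely on $X$, then it acts freely on every page, and hence on $Z$.

\medskip\noindent\emph{Restriction (B).} Suppose that $\sigma$ has finite pre-chambers. The directed faces inducing a given orientation of a surface $F$ are linked by relations at edges of degree 2, so they lie in one pre-chamber. Thus every $F$ is compact. So is every seam, being a boundary component of some $F$. Hence all pages other than the $P_B$ are compact.

A panel of $P_B$ is either a disc created when joining the books, or a union of truncated regions of links $L(v)$. In the second case, adjacent regions meet across a wedge at an edge of $B$. By \eqref{region}, the directed faces running along these regions all lie in one pre-chamber. They have only finitely many corners, so the panel is compact.

\subsection{Invariant rotation systems}

For restriction (C) we thicken $X_0$ directly, much as in \cite[\S 3]{GK}. Let $\sigma_0$ be invariant with respect to $\eta$. Draw the link of one vertex on the boundary of an oriented ball according to $\sigma_0$. Take one translate of this ball for each $g\in\Gamma$, oriented so that $g$ preserves orientation exactly when $\eta(g)=0$. By invariance, every link is now drawn according to $\sigma_0$.

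For each edge $e$, with ends $x$ and $y$, glue together small discs $D_x$ and $D_y$ around these ends, reversing orientation and matching the sides along $e$. Equivariance is an issue only if an involution $t$ inverts $e$. Then $t$ permutes the sides along $e$, preserving their cyclic order if $\eta(t)=1$ and reversing it otherwise. Regard $D_x$ as a regular disc with the sides equally spaced. This permutation is induced by an isometry $\psi$ of $D_x$ with $\psi^2=1$ that preserves orientation exactly when $\eta(t)=1$. The gluing map $t\psi$ has the required properties, and is equivariant since $t(t\psi)t=(t\psi)^{-1}$.

We obtain an oriented 3-manifold $P$ with a discrete $\Gamma$-action, which deformation retracts to the 1-skeleton of $X_0$. The links combine into disjoint circles in $\partial P$, one for the boundary walk of each face. The manifold $\widehat P$ formed using these circles is simply connected, and $\Gamma$ acts discretely on it.

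\section{From Actions on Books to Embedded Cayley Complexes}\label{backward}

\subsection{Step 1: Embedding the book}

\begin{lemma}\label{embed}
Let $Z$ be a simply connected book admitting a discrete action. Then every thickening $N$ of $Z$ embeds as a closed subpolyhedron of an open subset of $\BS^3$.
\end{lemma}
\begin{proof}
Call a polyhedron \emph{exhaustible} if each of its compact subsets lies in a compact simply connected subpolyhedron.

We first show that $\widehat P$ is exhaustible for each page $P$. Its quotient by the orientation-preserving subgroup of $\Stab(P)$ is a compact orientable orbifold covered by a manifold. By (F3), $\widehat P$ is the universal cover of a compact orientable 3-manifold. The universal covers of the prime summands of that manifold are described by (F1) and (F4), and are exhaustible. They remain so after removing a locally finite family of disjoint open balls, since the balls can be shrunk to miss the frontier of a given compact submanifold. The manifold $\widehat P$ consists of such punctured manifolds glued along spheres in the pattern of a tree. A compact subset involves only a finite subtree, so $\widehat P$ is exhaustible by van Kampen's theorem.

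For each curve of a page that is a circle, attach a 2-handle to $N$ along a parallel copy just outside its band. This gives a manifold $\widehat N\supseteq N$, made of copies of the $\widehat P$ and of the $C\times D^2$, glued along bands in the pattern of the incidence tree.

Given a compact set $A\subseteq\widehat N$, choose a finite subtree that contains a page and whose pieces cover $A$. For each binding $C$ of the subtree, choose a compact connected $C'\subseteq C$ such that $C'\times D^2$ contains $A\cap(C\times D^2)$. For each page $P$ of the subtree, choose a compact simply connected polyhedron in $\widehat P$ containing $A\cap\widehat P$ and the bands over the adjacent sets $C'$. The union of these polyhedra and the $C'\times D^2$ contains $A$. It is simply connected by van Kampen's theorem, since $\pi_1(C'\times D^2)$ is carried by any one of its bands. So $\widehat N$ is exhaustible.

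Add an open collar to $\partial\widehat N$. The resulting manifold $U$ has no boundary and is exhaustible. Taking regular neighbourhoods, write $U=\bigcup Q_i$, where each $Q_i$ is a compact simply connected 3-manifold contained in the interior of $Q_{i+1}$. By the Poincar\'e conjecture, each $Q_i$ is $\BS^3$ minus finitely many open balls. The closure of each component of $Q_{i+1}\setminus Q_i$ is a punctured ball meeting $Q_i$ in a single sphere. So any PL embedding of $Q_i$ in $\BS^3$ extends to $Q_{i+1}$, by placing these punctured balls in the corresponding complementary balls. In the limit we get an injective PL map $U\to\BS^3$. It is an open embedding by invariance of domain.
\end{proof}

\subsection{Step 2: Finding the Cayley complex}

Let $\Gamma$ act discretely on a simply connected book $Z$. Take the barycentric subdivision of an invariant triangulation in which the pages and bindings are subcomplexes. An element preserving a simplex now fixes it pointwise.

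Give each page $P$ the dual cell structure, consisting of the duals in $P$ of all simplices and the duals in $\partial P$ of the boundary simplices. Its 2-skeleton contains $\partial P$, and its vertices are the barycentres of the tetrahedra and of the boundary triangles. (This is a variant of the complex of flags in \cite[\S 5.2]{GK}.) Subdivide the 2-skeleton along the curves of $P$, adding a vertex at the midpoint of each edge of these curves. Let $X\subset Z$ be the union of the resulting complexes. It is simply connected, because $Z$ is obtained from it by attaching 3-cells.

The action of $\Gamma$ on the vertices of $X$ is free. Indeed, an element fixing the barycentre of a tetrahedron or of a boundary triangle fixes a tetrahedron pointwise, and hence its whole page. An element fixing the midpoint of an edge of a binding fixes that binding pointwise. In both cases the element is trivial, by discreteness.

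Lemmas \ref{embed} and \ref{babai} now give (i) $\to$ (iii). If the action on $Z$ is free, then so is the action on $X$, which gives (A). If $Z$ is a manifold, then the rotation system of $X$ is invariant with respect to the orientation character, which gives (C).

For (B), suppose that all panels are compact. Then all bindings are circles, with finite stabilisers. Before constructing $X$, glue new pages $D^2\times[-1,1]$ to the bindings along $\partial D^2\times\{0\}$. Use finitely many free orbits of them, enough for each binding to have at least as many new pages as old ones. The book remains simply connected and the action discrete. Thicken it so that around each binding every old page lies between two new ones.

A pre-chamber of $X$ either bounds a dual 3-cell, or is a union of panels joined across the wedges between consecutive pages. Every such wedge borders a new panel, and every new panel is a disc bordering only one wedge. So each union consists of at most one old panel and finitely many discs. Hence all pre-chambers are finite. The proof of Theorem~\ref{main} is complete.

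\section{From Books to 3-Manifolds}\label{appl}

Let $\Gamma$ act discretely on a simply connected book. It acts without inversions on the incidence tree, with finite quotient. The stabiliser of a binding acts discretely on a line or circle, so it and its subgroups are cyclic or dihedral. Such groups act discretely on $\BS^3$ or $\BS^2\times\R$. The stabiliser of a page $P$ acts discretely on $\widehat P$. Together with Theorem~\ref{main}, this proves Corollary~\ref{cor}(a).

If the panels are compact, then so are the components of $\partial\widehat P$. They are spheres, because $\widehat P$ is simply connected. Coning them off gives a simply connected 3-manifold $\overline P$ without boundary on which $\Stab(P)$ acts discretely.

\begin{proof}[Proof of Corollary~\ref{cor}(b)]
By Theorem~\ref{main}(B), $\Gamma$ acts discretely on a simply connected book with compact panels. Its action on the incidence tree has finite edge stabilisers. If $\Gamma$ has at most one end, it does not split over a finite subgroup, so it fixes a node. It then acts discretely on some $\overline P$, or is a finite cyclic or dihedral group and acts on $\BS^3$.

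If $\Gamma$ is torsion-free, the binding stabilisers are trivial. So $\Gamma$ is a free product of a free group and finitely many page stabilisers. Each of the latter acts freely on its $\overline P$, and so is the fundamental group of a closed 3-manifold. Taking the connected sum of these manifolds and copies of $\BS^2\times\BS^1$ shows that $\Gamma$ is one too. It acts discretely on the universal cover.
\end{proof}

\subsection{Finite groups}

\begin{proof}[Proof of Theorem~\ref{finite}]
Suppose that $\Gamma$ has an embeddable generalised Cayley complex. By Theorem~\ref{main} it acts discretely on a compact simply connected book, and it fixes a node of the incidence tree. If it fixes a binding, then it embeds in $O(2)$, hence in $SO(4)$, and we are done. Otherwise it acts faithfully on some $\overline P$. This is $\BS^3$ by the Poincar\'e conjecture, and the action is conjugate to an orthogonal one by (F2).

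If the complex is ordinary, we may assume that the action on $P$ is free. The fixed set of an element $g\ne1$ then meets each 2-handle of $\widehat P$ in at most an arc, and each sphere of $\partial\widehat P$ in a finite set. So its fixed set in $\overline P$ has dimension at most 1, and $g$ is not a reflection.

The converse in (a) follows from Theorem~\ref{old}. For the converse in (b), let $\Gamma\le O(4)$ contain no reflection. Let $X$ be the 2-skeleton of the dual of a barycentrically subdivided invariant triangulation of $\BS^3$. An element preserving a vertex or an edge of $X$ fixes a triangle pointwise, and so is trivial. For each orbit of faces choose a representative $f$, and replace the orbit by faces $f_g$, $g\in\Gamma$, attached along $g(\partial f)$. This replaces each face by parallel copies, which can be embedded side by side. The action is now free, and Lemma~\ref{babai} applies.
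\end{proof}

\subsection{Groups for which invariance is needed}

\begin{proof}[Proof of Theorem~\ref{example}]
Put $x=s^2$ and $V=\langle x,y\rangle\cong\Z_2^2$. Then $\Gamma_0=A*_VB$, where $A=\langle x,y,u\rangle$ is dihedral of order 8 and $B=\langle s,y\rangle\cong\Z_4\times\Z_2$. As $V$ has index 2 in both factors, it is normal in $\Gamma_0$, with infinite dihedral quotient.

Let $A$ and $B$ act on the surface $\Sigma$ of the cube $[-1,1]^3$, sending $(a,b,c)$ to the following points:
\begin{align*}
A:&\quad x\mapsto(a,-b,-c),\quad y\mapsto(-a,b,-c),\quad u\mapsto(b,a,-c);\\
B:&\quad s\mapsto(a,-c,b),\quad y\mapsto(-a,-b,-c).
\end{align*}
Both actions are faithful. They restrict to the same faithful action of $V$ on the circle $C=\Sigma\cap\{b=0\}$. Let $P_A$ and $P_B$ be copies of $\Sigma\times[-1,1]$, on which $A$ and $B$ act, the elements outside $V$ reflecting the second factor. Take one translate of $P_A$ for each coset of $A$, and one of $P_B$ for each coset of $B$. For each $g\in\Gamma_0$, glue $gP_A$ to $gP_B$ along $g(C\times\{1\})$.

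The result is a two-way infinite chain of simply connected pages. It is a simply connected book whose panels are discs, and $\Gamma_0$ acts discretely on it. For $\Gamma_0*\Gamma_0$, remove a free orbit of small balls from this book and choose an orbit of circles on the new spheres. Then glue copies of the book along these circles, following the Bass--Serre tree of the free product. Theorem~\ref{main}(B) gives the required embeddings.

By Theorem~\ref{main}(C), it remains to show that no group $\Gamma\ge\Gamma_0$ acts discretely on a simply connected 3-manifold $M$. We may assume that $\partial M=\emptyset$, by the reflection trick \cite{Davis}. Namely, let $W$ be the free product of one $\Z_2$ for each component of $\partial M$. Reflecting repeatedly in these components gives a tree of copies of $M$. This is a simply connected manifold without boundary, on which $W\rtimes\Gamma$ acts discretely.

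By (F1), the end compactification of $M$ is $\BS^3$, so $\Gamma_0$ acts faithfully on $\BS^3$ by homeomorphisms. The element $x$ is a square, so it preserves orientation. Hence so do its conjugate $y$ and their product.

Moreover, $V$ fixes a point. To see this, choose $p\in M$, a compact connected set $Q\supseteq Vp$ in $M$, and distinct $g_n\in\Gamma_0$ such that $g_np$ converges to an end $\xi$. The connected sets $g_nQ$ leave every compact subset of $M$, so they converge to $\xi$. They contain $g_nVp=Vg_np$, so $V$ fixes $\xi$.

By Smith's theorem \cite{Smith}, an orientation-preserving involution of $\BS^3$ with a fixed point has a circle as its fixed set. This applies to all three involutions of $V$. The set $\Fix(V)$ is a mod 2 homology sphere of some dimension $r$, and Borel's formula \cite[Chapter XIII]{Borel} states that
\[3-r=\sum_{1\ne g\in V}(\dim\Fix(g)-r)=3(1-r).\]
So $r=0$. Thus $x$ acts on the circle $\Fix(y)$ with exactly two fixed points, and reverses its orientation. But $s$ commutes with $y$, so it also acts on this circle, and $x=s^2$ must preserve the orientation. This is a contradiction.
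\end{proof}

\section{Concluding remarks}\label{conc}

In passing from (ii) to (iii) of Theorem~\ref{main} we changed the Cayley complex. Following a thickening through the moves shows that this is unnecessary.

\begin{proof}[Proof of Theorem~\ref{realise}]
A \emph{thickening} of a complex $X$ with planar rotation system $\sigma$ is an oriented 3-manifold built as follows. Take a ball for each vertex, with the link drawn on its boundary according to $\sigma$. Attach a 1-handle for each edge and a 2-handle for each face. Its interior contains $X$, with rotation system $\sigma$. If all links are connected, the thickening is unique up to homeomorphism. Call a simply connected $(X,\sigma)$ \emph{good} if the thickening of every component of $X^\circ$ has a PL embedding in $\BS^3$.

If $(X,\sigma)$ is good, then every thickening of $X$ embeds in $\BS^3$. Indeed, cut the vertex balls along discs separating the link components. This expresses the thickening as a boundary connected sum, along a tree, of the thickenings of the components of $X^\circ$. Each summand embeds in $\BS^3$ together with an external collar. Removing the part of this collar behind a gluing disc places the summand in a ball, with that disc in the boundary sphere. So we can embed the summands one at a time, putting the ball of each into the collar of its predecessor in the tree. The resulting injective map is an embedding on the interior. The interior contains a copy of the whole thickening.

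It therefore suffices to show that $(X_0,\sigma_0)$ is good. Subdivision, expansion and unzipping only subdivide handles, so they do not change the thickenings of the components of $X^\circ$. A contraction merges handles, so the thickening of a component of $X^\circ$ is also a thickening of its contraction. By the previous paragraph, if the complex after a move is good, then so was the complex before it.

We may thus consider the complex $X$ of Proposition~\ref{normal}. For a component $Y$ of $X^\circ$, the thickening is a ball, or consists of the manifolds $P_B$ and $F\times[-1,1]$ of Section~\ref{build} and a copy of $C\times D^2$ for each seam $C$, glued along bands. This is a thickening of the book $Z_Y$, on which $\Stab(Y)$ acts discretely. It embeds in $\BS^3$ by Lemma~\ref{embed}.
\end{proof}

Since the complex in Theorem~\ref{main}(iii) can be taken to be any complex satisfying (ii), embeddability of a generalised Cayley complex in $\R^3$ is a purely combinatorial property: it is equivalent to the existence of a planar rotation system.

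\end{document}
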